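\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\Homeo}{\mathrm{Homeo}_+(S^1)}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\eps}{\varepsilon}

\title{Sharp controlled Milnor--Wood inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Euler numbers of flat $\PSL$ circle bundles over a surface of genus $g$ whose holonomy along the standard generators is within $\eps$ of the rotations.
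The least genus that carries Euler number $E\neq 0$ is asymptotic to $\frac{\pi}{2\eps}\sqrt{|E|(|E|+2)}$.
This answers negatively Freedman's question of whether it grows like $\eps^{-2}$.
We also show that, for small $\eps$, general circle homeomorphisms need a strictly smaller genus.
\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be the closed oriented surface of genus $g\geq 1$ and let $S^1=\R/2\pi\Z$.
A flat circle bundle over $\Sigma_g$ is given by a homomorphism
\begin{equation}
 \rho\colon \pi_1\Sigma_g=\Big\langle a_1,b_1,\ldots,a_g,b_g \;\Big|\; \prod_{i=1}^g[a_i,b_i]\Big\rangle\to\Homeo .
\end{equation}
Its Euler number $E$ satisfies the Milnor--Wood inequality $|E|\leq 2g-2$ \cite{Milnor,Wood}, and it vanishes if $\rho$ takes values in the rotations.
This paper concerns the intermediate case, in which each $\rho(a_i)$ and $\rho(b_i)$ is within $\eps$ of a rotation in the uniform distance.

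Write $g_E(\eps)$ for the least genus in which Euler number $E$ occurs for such a $\rho$ with values in $\PSL$.
Write $g'_E(\eps)$ for the least genus when all of $\Homeo$ is allowed.
Freedman \cite{Freedman} introduced these functions in his work on controlled Mather--Thurston theorems, and proved
\begin{equation}\label{eq:freedman}
 g_E(\eps)\leq \frac{2\pi|E|}{\eps^2-O(\eps^3)} .
\end{equation}
He asked whether there is a matching lower bound $c|E|/(\eps^2+O(\eps^3))$, perhaps with $c=2\pi$, and he guessed that $g_E=g'_E$.
Both are recorded in the problem list \cite[\S 3.4]{NY}.

Our main result, theorem \ref{thm:main}, is an exact answer for $\PSL$.
For $0<\eps<\pi$, the Euler number $E$ occurs in genus $g$ if and only if
\begin{equation}\label{eq:main}
 |E|+1\;\leq\;\frac{4g}{\pi}\arccos\Big(\cos\frac{\pi}{4g}\,\cos\frac{\eps}{2}\Big).
\end{equation}
As $\eps$ increases to $\pi$ the right side increases to $2g$, and one recovers the classical range $|E|\leq 2g-2$.
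For fixed $E\neq0$ and $\eps\to0$ one obtains
\begin{equation}\label{eq:asymptotic}
 g_E(\eps)=\frac{\pi}{2\eps}\sqrt{|E|(|E|+2)}+O(1).
\end{equation}
So no lower bound of order $\eps^{-2}$ holds.
The proof has two halves.
In section \ref{s:construction} we write down explicit representations.
In section \ref{s:bound} we show that they are optimal, using an inequality for products of elliptic elements.

Our second result, theorem \ref{thm:homeo}, determines $g'_E$ to within one:
\begin{equation}\label{eq:homeo}
 \frac{\pi|E|}{2\eps}+\frac12\;\leq\; g'_E(\eps)\;\leq\;\Big\lceil\frac{\pi|E|}{2\eps}\Big\rceil+1 .
\end{equation}
Hence $g_E(\eps)/g'_E(\eps)$ tends to $\sqrt{1+2/|E|}$, and the two functions differ for every $E\neq0$.

\paragraph{}
The formulation in \cite{NY} speaks of a generating set without specifying it.
We use standard generators throughout, except in section \ref{ss:arbitrary}.
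Allowing other generating sets can only lower $g_E$, so the answer to the question on the lower bound stays negative.
In fact, with arbitrary generating sets the least genus is bounded as $\eps\to0$ (proposition \ref{prop:arbitrary}).
On the other hand, the proposed lower bound is correct, with $c=2\pi$, if the standard generators are required to be close to the identity (proposition \ref{prop:identity}).

\paragraph{}
The tools we use have a long history.
Bounding Euler numbers through the displacement of lifts goes back to Milnor and Wood.
Products of elements with prescribed translation numbers were studied by Eisenbud, Hirsch and Neumann \cite{EHN} and by Jankins and Neumann \cite{JN}.
Building representations from hyperbolic polygons with a branched vertex is classical; see Tan \cite{Tan}.
The inequality of section \ref{s:bound} is a form of the isoperimetric inequality for hyperbolic polygons \cite{Bezdek}.
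We need it for polygons that may cross themselves, and we prove it directly.

\section{Background on translation numbers}\label{s:background}

\subsection{Definitions and conventions}

A general reference for this material is \cite{Ghys}.

\paragraph{}
Let $R_t(x)=x+t$.
A \emph{lift} is an increasing homeomorphism $F$ of $\R$ that commutes with $R_{2\pi}$.
It covers an element $f$ of $\Homeo$.
We call $F(x)-x$ its \emph{displacement} and set
\begin{equation}
 \delta(f)=\delta(F)=\tfrac12\Big(\max_x\,(F(x)-x)-\min_x\,(F(x)-x)\Big).
\end{equation}
Since $F$ is increasing, $\delta(f)<\pi$.
Composing $f$ with a rotation on either side does not change $\delta(f)$.

The number $\delta(f)$ is the uniform distance from $f$ to the rotation group, measured by arc length.
Indeed, the rotation by the midpoint of the range of the displacement is within $\delta(f)$ of $f$.
Conversely, suppose that the rotation by $t$ is within $\eta<\pi$ of $f$.
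Then $F(x)-x-t$ stays in one component of $2\pi\Z+[-\eta,\eta]$, so $\delta(f)\leq\eta$.

\paragraph{}
The translation number of a lift is $\tau(F)=\lim_{m\to\infty}F^m(0)/m$.
We use the following standard properties.
\begin{enumerate}
 \item It is continuous and invariant under conjugation.
 \item If $F\leq F'$ pointwise, then $\tau(F)\leq\tau(F')$. In particular $\tau(F)$ lies in the range of the displacement of $F$.
 \item It lies in $2\pi\Z$ if and only if $f$ has a fixed point on $S^1$.
\end{enumerate}

\begin{definition}
A \emph{system} of genus $g$ and Euler number $E\in\Z$ is a tuple of lifts $A_1,B_1,\ldots,A_g,B_g$ with
\begin{equation}\label{eq:relation}
 [A_1,B_1]\cdots[A_g,B_g]=R_{2\pi E},
\end{equation}
where $[A,B]=ABA^{-1}B^{-1}$.
It is \emph{$\eps$-controlled} if $\delta(A_i)\leq\eps$ and $\delta(B_i)\leq\eps$ for all $i$.
\end{definition}

Systems are exactly the tuples obtained by lifting $\rho(a_i)$ and $\rho(b_i)$ for a representation $\rho$.
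Up to a sign convention, $E$ is the Euler number of the flat bundle \cite{Milnor,Wood}.
Conjugation by $x\mapsto-x$ changes the sign of $E$ and preserves $\delta$.
It also preserves the M\"obius group, so the sign of $E$ never matters below.

\subsection{M\"obius transformations near a rotation}

Let $G=\mathrm{PSU}(1,1)\cong\PSL$ act on the unit circle $\{e^{ix}\}$.
The lifts of its elements form the universal covering group $\tG$.
For $F\in\tG$, let $\chi(F)$ be half the trace of the image of $F$ in $\mathrm{SU}(1,1)$.

For $0\leq\eta<\pi$ put $r=\sin(\eta/2)$ and
\begin{equation}
 H_\eta(x)=x-2\arg(1+re^{ix}),
\end{equation}
with the argument taken in $(-\pi/2,\pi/2)$.
This is a lift of $z\mapsto(z+r)/(1+rz)$.
The argument ranges over $[-\arcsin r,\arcsin r]$, so the displacement of $H_\eta$ has range $[-\eta,\eta]$.
The images of $R_t$ and $H_\eta$ in $\mathrm{SU}(1,1)$ are
\begin{equation}\label{eq:matrices}
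 \begin{pmatrix}e^{it/2}&0\\0&e^{-it/2}\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}\sec\frac\eta2&\tan\frac\eta2\\[2pt] \tan\frac\eta2&\sec\frac\eta2\end{pmatrix}.
\end{equation}
We also have
\begin{equation}\label{eq:inverse}
 H_\eta^{-1}=R_\pi H_\eta R_{-\pi},
\end{equation}
because both sides cover the same transformation and fix $0$.
We call a conjugate $R_tH_\eta R_{-t}$ a \emph{boost of size} $\eta$.
By \eqref{eq:inverse}, the inverse of a boost is a boost of the same size.

\begin{lemma}\label{lem:basic}
Let $F\in\tG$.
\begin{itemize}
 \item[(a)] One has $F=R_sH_\eta R_t$ for some $s,t\in\R$, with $\eta=\delta(F)$.
 \item[(b)] If $\tau(F)\notin2\pi\Z$, then $F$ is conjugate in $\tG$ to $R_{\tau(F)}$, and $\chi(F)=\cos(\tau(F)/2)$.
 \item[(c)] If $0\leq\eta/2<\varphi<\pi/2$, then
 \[
  \tau(H_\eta R_{2\varphi})=2\arccos\frac{\cos\varphi}{\cos(\eta/2)}\in(0,\pi).
 \]
\end{itemize}
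\end{lemma}

\begin{proof}
Part (a) is the Cartan decomposition, together with the invariance of $\delta$ under rotations.

In (b), the element of $G$ covered by $F$ has no fixed point on the circle, so it is elliptic.
Thus $F$ is conjugate to some $R_t$, and $t=\tau(F)$.
The value of $\chi$ is read off from \eqref{eq:matrices}.

In (c), the displacement has range $[2\varphi-\eta,2\varphi+\eta]\subset(0,2\pi)$.
So the translation number $\tau$ lies in $(0,2\pi)$.
By (b) and \eqref{eq:matrices} it satisfies $\cos(\tau/2)=\cos\varphi\,\sec(\eta/2)$.
\end{proof}

\section{Construction of controlled systems}\label{s:construction}

In this section we realize every Euler number allowed by \eqref{eq:main}.

A commutator of two boosts of size $\eps$ moves points by $O(\eps^2)$, which accounts for the order in \eqref{eq:freedman}.
However, a generator may also contain a large rotation at no cost.
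We choose these rotations so that the four boosts in a commutator point in nearly the same direction.

\begin{lemma}\label{lem:commutator}
Let $0\leq\eta<\pi$ and $\varphi\in\R$. Put $H=H_\eta$ and
\[
 U=HR_{2\varphi},\qquad A=HR_{\pi-4\varphi},\qquad B=R_{6\varphi-\pi}HR_{-2\varphi}.
\]
Let $A_i=R_{8(i-1)\varphi}AR_{-8(i-1)\varphi}$ and $B_i=R_{8(i-1)\varphi}BR_{-8(i-1)\varphi}$.
Then $\delta(A_i)=\delta(B_i)=\eta$, and
\begin{equation}
 [A_1,B_1]\cdots[A_g,B_g]=U^{4g}R_{-8g\varphi}.
\end{equation}
\end{lemma}

\begin{proof}
Each $A_i$ and $B_i$ is $H$ composed with rotations, which gives the first claim.
Using \eqref{eq:inverse} in the second line, we compute
\begin{align*}
 [A,B]&=HR_{2\varphi}\,HR_{2\varphi-\pi}\,H^{-1}R_{2\varphi}\,H^{-1}R_{\pi-6\varphi}\\
 &=HR_{2\varphi}\,HR_{2\varphi}\,HR_{2\varphi}\,HR_{-6\varphi}
 =U^4R_{-8\varphi}.
\end{align*}
Therefore $[A_i,B_i]=R_{8(i-1)\varphi}U^4R_{-8i\varphi}$, and the product telescopes.
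\end{proof}

For an integer $E$ with $|E|\leq2g-2$, define $\eps(g,E)\in[0,\pi)$ by
\begin{equation}\label{eq:threshold}
 \cos\frac{\eps(g,E)}{2}=\frac{\cos\big(\pi(|E|+1)/4g\big)}{\cos(\pi/4g)} .
\end{equation}
The right side lies in $(0,1]$, since $1\leq|E|+1<2g$.

\begin{proposition}\label{prop:existence}
If $|E|\leq2g-2$, there is an $\eps(g,E)$-controlled system in $\tG$ of genus $g$ and Euler number $E$.
\end{proposition}

\begin{proof}
Apply lemma \ref{lem:commutator} with $\varphi=\pi(|E|+1)/4g$ and $\eta=\eps(g,E)$.
Then $\varphi<\pi/2$ and $\cos(\eta/2)>\cos\varphi$, so $\eta/2<\varphi$.
By lemma \ref{lem:basic}(c), $\tau(U)=2\pi/4g$.
By lemma \ref{lem:basic}(b), $U$ is conjugate to $R_{2\pi/4g}$.
Since $R_{2\pi}$ is central, $U^{4g}=R_{2\pi}$.
The product of the commutators is therefore
\[
 R_{2\pi-8g\varphi}=R_{-2\pi|E|}.
\]
If $E>0$, conjugate by $x\mapsto-x$.
\end{proof}

Geometrically, $U$ is the rotation of order $4g$ of a regular hyperbolic $4g$-gon of area $2\pi|E|$.
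For $|E|=2g-2$ this is the usual fundamental polygon of $\Sigma_g$.
For fixed $E$ and large $g$ it is close to a disc of area $2\pi|E|$, so its sides have length of order $1/g$.

\section{The upper bound on the Euler number}\label{s:bound}

We now show that the systems of section \ref{s:construction} cannot be improved.
The idea is to insert the same rotation in front of each of the $4g$ boosts in the relation \eqref{eq:relation}.
Every factor then becomes elliptic, and translation numbers of elliptic elements are superadditive until they reach $2\pi$.

\subsection{Products of elliptic elements}

The next two lemmas are of the type found in \cite{EHN,JN}.
We include their short proofs.

\begin{lemma}\label{lem:two}
Let $\alpha,\beta>0$ with $\alpha+\beta\leq2\pi$.
If $F$ and $F'$ are conjugate in $\tG$ to $R_\alpha$ and $R_\beta$, then $\tau(FF')\geq\alpha+\beta$.
\end{lemma}

\begin{proof}
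By lemma \ref{lem:basic}(a), after a simultaneous conjugation we have $F=R_\alpha$ and $F'=H_{\eta_0}R_\beta H_{\eta_0}^{-1}$ for some $\eta_0$.
Consider the path
\[
 W_\eta=R_\alpha H_\eta R_\beta H_\eta^{-1},\qquad 0\leq\eta\leq\eta_0 .
\]
Multiplying the matrices \eqref{eq:matrices} gives
\begin{equation}\label{eq:trace}
 \chi(W_\eta)=\cos\frac{\alpha+\beta}{2}-2\tan^2\frac\eta2\,\sin\frac\alpha2\,\sin\frac\beta2
 \;\leq\;\cos\frac{\alpha+\beta}{2}.
\end{equation}
We have $\tau(W_0)=\alpha+\beta$.
Suppose that $\tau(W_{\eta_0})<\alpha+\beta$.
By continuity there is an $\eta$ with $0<\tau(W_\eta)<\alpha+\beta$.
The cosine is strictly decreasing on $[0,\pi]$, so lemma \ref{lem:basic}(b) gives $\chi(W_\eta)>\cos\frac{\alpha+\beta}{2}$.
This contradicts \eqref{eq:trace}.
\end{proof}

\begin{lemma}\label{lem:many}
Let $U_1,\ldots,U_n\in\tG$ satisfy $2\pi/n\leq\tau(U_j)<2\pi$ for all $j$.
Then $\tau(U_1\cdots U_n)\geq2\pi$.
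\end{lemma}

\begin{proof}
First note a consequence of lemma \ref{lem:basic}(b).
If $F\in\tG$ and $0<\alpha\leq\tau(F)<2\pi$, then for some $V\in\tG$ we have, pointwise,
\begin{equation}\label{eq:dominate}
 F=VR_{\tau(F)}V^{-1}\geq VR_\alpha V^{-1}>\mathrm{id}.
\end{equation}

Put $\theta=2\pi/n$ and $P_j=U_1\cdots U_j$.
We prove $\tau(P_j)\geq j\theta$ by induction on $j$.
The case $j=1$ is given, so assume the claim for some $j<n$.

If $\tau(P_j)\geq2\pi$, we use $U_{j+1}>\mathrm{id}$.
It gives $P_{j+1}\geq P_j$, and so $\tau(P_{j+1})\geq2\pi\geq(j+1)\theta$.

Otherwise $j\theta\leq\tau(P_j)<2\pi$.
By \eqref{eq:dominate}, $P_j\geq F$ and $U_{j+1}\geq F'$ for conjugates $F$ of $R_{j\theta}$ and $F'$ of $R_\theta$.
All these maps are increasing, so $P_{j+1}\geq FF'$.
Lemma \ref{lem:two} now gives $\tau(P_{j+1})\geq(j+1)\theta$.
\end{proof}

\subsection{The isoperimetric inequality}

\begin{proposition}\label{prop:isoperimetric}
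Let $n\geq3$ and $0<\eps<\pi$.
Let $K_1,\ldots,K_n$ be boosts of size at most $\eps$ with $K_1\cdots K_n=R_t$.
Then
\begin{equation}\label{eq:isoperimetric}
 |t|\leq 2n\arccos\Big(\cos\frac\pi n\,\cos\frac\eps2\Big)-2\pi .
\end{equation}
\end{proposition}

\begin{proof}
Taking inverses if necessary, assume $t\leq0$.
Put
\[
 \varphi=\arccos\Big(\cos\frac\pi n\,\cos\frac\eps2\Big),
\]
so that $\eps/2<\varphi<\pi/2$.
Define
\[
 U_j=R_{2(n-j+1)\varphi}\,K_j\,R_{-2(n-j)\varphi},\qquad 1\leq j\leq n .
\]
The product telescopes:
\[
 U_1\cdots U_n=R_{2n\varphi}K_1\cdots K_n=R_{2n\varphi-|t|}.
\]
If $K_j$ has size $\eta_j\leq\eps$, then $U_j$ is conjugate to $H_{\eta_j}R_{2\varphi}$.
Lemma \ref{lem:basic}(c) gives
\[
 \pi>\tau(U_j)=2\arccos\frac{\cos\varphi}{\cos(\eta_j/2)}
 \geq2\arccos\frac{\cos\varphi}{\cos(\eps/2)}=\frac{2\pi}{n}.
\]
By lemma \ref{lem:many}, $2n\varphi-|t|\geq2\pi$.
\end{proof}

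The right side of \eqref{eq:isoperimetric} is the area of the regular hyperbolic $n$-gon whose side length $\ell$ satisfies $\cosh(\ell/2)=\sec(\eps/2)$.
Combining the proposition with section \ref{s:construction}, we obtain the main result.

\begin{theorem}\label{thm:main}
Let $g\geq1$, $E\in\Z$ and $0<\eps<\pi$. The following are equivalent.
\begin{itemize}
 \item[(a)] There is an $\eps$-controlled system in $\tG$ of genus $g$ and Euler number $E$.
 \item[(b)] One has
 $\displaystyle |E|+1\leq\frac{4g}{\pi}\arccos\Big(\cos\frac{\pi}{4g}\,\cos\frac\eps2\Big)$.
 \item[(c)] One has $|E|\leq2g-2$ and $\eps\geq\eps(g,E)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a).
By lemma \ref{lem:basic}(a), each member of the system has the form $R_\theta K$, where $K$ is a boost of size at most $\eps$.
Its inverse has the form $R_{-\theta}K'$, where $K'$ is a boost of the same size.
Substitute these expressions in \eqref{eq:relation} and move all rotations to the left.
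This replaces each boost by another boost of the same size.
Every generator occurs once with each sign, so the rotations cancel.
Thus $R_{2\pi E}$ is a product of $4g$ boosts of size at most $\eps$.
Proposition \ref{prop:isoperimetric} with $n=4g$ gives (b).

Assume (b).
The arccosine is less than $\pi/2$, so $|E|+1<2g$, that is, $|E|\leq2g-2$.
Multiplying (b) by $\pi/4g$ and taking cosines gives
\[
 \cos\frac{\pi(|E|+1)}{4g}\geq\cos\frac{\pi}{4g}\,\cos\frac\eps2 .
\]
By \eqref{eq:threshold} this says that $\eps\geq\eps(g,E)$.

Finally, (c) implies (a) by proposition \ref{prop:existence}.
\end{proof}

\begin{corollary}\label{cor:genus}
Let $m=|E|\geq1$ and $0<\eps<\pi$.
The equation
\[
 \cos\big((m+1)x\big)=\cos x\,\cos\frac\eps2
\]
has a unique solution $x_\eps$ in $\big(0,\frac{\pi}{2m+2}\big)$, and $g_E(\eps)=\lceil\pi/(4x_\eps)\rceil$.
For fixed $E$ and $\eps\to0$,
\[
 g_E(\eps)=\frac{\pi}{2\eps}\sqrt{m(m+2)}+O(1).
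\]
\end{corollary}

\begin{proof}
On the given interval, the function $\cos((m+1)x)/\cos x$ has logarithmic derivative $\tan x-(m+1)\tan((m+1)x)<0$.
So it decreases strictly from $1$ to $0$, and $x_\eps$ exists and is unique.
Condition (c) of theorem \ref{thm:main} says exactly that $\pi/4g\leq x_\eps$, which gives the formula for $g_E(\eps)$.

The equation for $x_\eps$ implies
\[
 \sin^2\frac\eps2=\frac{\sin(mx_\eps)\,\sin((m+2)x_\eps)}{\cos^2x_\eps}.
\]
As $\eps\to0$ we have $x_\eps\to0$, and hence $\eps=2\sqrt{m(m+2)}\,x_\eps\,(1+O(\eps^2))$.
The asymptotic formula follows.
\end{proof}

In particular $\eps^2g_E(\eps)\to0$, so the answer to Freedman's question is no.

\section{Other structure groups and other controls}\label{s:other}

In this last section we vary the three ingredients of the definition in turn: the group, the set that the generators must be close to, and the generating set.

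\subsection{Homeomorphisms of the circle}

The lower bound below is Wood's displacement estimate \cite{Wood}, keeping track of $\eps$.
For the upper bound we lift M\"obius actions to finite covers of the circle, a standard construction; see \cite{Mann}.

\begin{theorem}\label{thm:homeo}
For $E\neq0$ and $0<\eps<\pi$,
\[
 \frac{\pi|E|}{2\eps}+\frac12\;\leq\;g'_E(\eps)\;\leq\;\Big\lceil\frac{\pi|E|}{2\eps}\Big\rceil+1 .
\]
The upper bound is realized by real analytic diffeomorphisms.
Consequently $g'_E(\eps)<g_E(\eps)$ for all sufficiently small $\eps$.
\end{theorem}

\begin{proof}
We may assume $E>0$.
Write $D_F(x)=F(x)-x$.
For lifts $A,B$ and $x\in\R$, put $y=B^{-1}(x)$ and $z=A^{-1}(y)$.
Then
\begin{equation}\label{eq:displacement}
 D_{[A,B]}(x)=\big(D_A(B(z))-D_A(z)\big)+\big(D_B(z)-D_B(y)\big).
\end{equation}
In an $\eps$-controlled system each of the two brackets is at most $2\eps$.
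So every commutator has displacement at most $4\eps$.
Choose $x$ so that $B_g^{-1}(x)$ maximizes $D_{B_g}$.
At this point the second bracket for $[A_g,B_g]$ is at most $0$.
Evaluating \eqref{eq:relation} at $x$ gives $2\pi E\leq(4g-2)\eps$, which is the lower bound.

For the upper bound, let $k=\lceil\pi/\eps\rceil-1\geq1$.
Then $k\eps<\pi\leq(k+1)\eps\leq2k\eps$.
With $g=\lceil\pi E/2\eps\rceil+1$ we have
\[
 \frac{4g}{\pi}\arccos\Big(\cos\frac{\pi}{4g}\,\cos\frac{k\eps}{2}\Big)
 \geq\frac{2gk\eps}{\pi}\geq kE+\frac{2k\eps}{\pi}\geq kE+1 .
\]
By theorem \ref{thm:main} there is a $k\eps$-controlled system in $\tG$ of genus $g$ and Euler number $kE$.
Replace each of its members $F$ by the analytic lift $x\mapsto F(kx)/k$.
This operation is a homomorphism.
It divides $\delta$ by $k$ and sends $R_{2\pi kE}$ to $R_{2\pi E}$.
The result is an $\eps$-controlled system of genus $g$ and Euler number $E$.

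The last claim follows by comparison with corollary \ref{cor:genus}.
\end{proof}

Thus $g'_E(\eps)$ is $\lceil\pi|E|/2\eps\rceil$ or the next integer.
We do not decide between the two in general.

\paragraph{An example in genus two}
Take $E=1$ and $\eps=1.2$.
Formula \eqref{eq:threshold} gives $\eps(2,1)\approx1.40$ and $\eps(3,1)\approx0.92$, so $g_1(1.2)=3$.
On the other hand $\eps(2,2)=2\arccos(\sqrt2-1)\approx2.29$.
Rescaling the corresponding system with $k=2$, as in the proof above, gives a $1.2$-controlled system of genus two and Euler number one.
Together with the lower bound, this shows that $g'_1(1.2)=2$.

\subsection{Generators near the identity}

Let $g^{\mathrm{id}}_E(\eps)$ be the least genus of a representation into $G$ with Euler number $E$ that sends each standard generator within $\eps$ of the identity.

\begin{proposition}\label{prop:identity}
There are constants $C,\eps_0>0$ such that, for all $E\neq0$ and $0<\eps<\eps_0$,
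\[
 \frac{2\pi|E|}{\eps^2+C\eps^3}\;\leq\;g^{\mathrm{id}}_E(\eps)\;\leq\;\Big\lceil\frac{2\pi|E|}{\eps^2}\Big\rceil .
\]
\end{proposition}

\begin{proof}
The Lie algebra of $G$ consists of the vector fields $X=(p+u)\partial_x$, where $p\in\R$ and $u$ is a linear combination of $\cos x$ and $\sin x$.
The uniform norm satisfies $\|X\|=|p|+\|u\|$.
If $Y=(q+v)\partial_x$ is another such field, then
\[
 [X,Y]=\big(pv'-qu'+(uv'-u'v)\big)\partial_x .
\]
Here $uv'-u'v$ is a constant of absolute value at most $\|u\|\|v\|$.
Hence $\|[X,Y]\|\leq\|X\|\|Y\|$.

The time-one flow of $X$ has displacement $p+u+O(\|X\|^2)$.
So, for small $\eps$, an element of $G$ within $\eps$ of the identity is $\exp X$ with $\|X\|\leq\eps+O(\eps^2)$.
By the Baker--Campbell--Hausdorff formula, the commutator of lifts of two such elements has displacement at most $\eps^2+C\eps^3$ in absolute value.
This commutator does not depend on the chosen lifts.
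Now \eqref{eq:relation} gives $2\pi|E|\leq g(\eps^2+C\eps^3)$.

The upper bound comes from commutators of small boosts, the mechanism behind \eqref{eq:freedman}.
Take $\eps_0\leq\pi/2$ and put
\[
 C_\eta=[H_\eta,\;R_{\pi/2}H_\eta R_{-\pi/2}],\qquad 0\leq\eta\leq\eps .
\]
From \eqref{eq:matrices} one finds $\chi(C_\eta)=1-2\tan^4(\eta/2)$.
This lies in $(-1,1)$ for $\eta>0$, so then $\tau(C_\eta)\notin2\pi\Z$.
Since $\tau(C_0)=0$, continuity and lemma \ref{lem:basic}(b) give
\[
 |\tau(C_\eta)|=4\arcsin\big(\tan^2(\eta/2)\big)\geq\eta^2 .
\]
For $g=\lceil2\pi|E|/\eps^2\rceil$ we can therefore choose $\eta\in(0,\eps]$ with $|\tau(C_\eta)|=2\pi|E|/g$.
Then $C_\eta^g=R_{\pm2\pi E}$, and $g$ copies of this pair of boosts form the required system.
\end{proof}

\subsection{Arbitrary generating sets}\label{ss:arbitrary}

Let $g^{\mathrm{any}}_E(\eps)$ be the least genus of a representation into $G$ with Euler number $E$ that sends some finite generating set of $\pi_1\Sigma_g$ within $\eps$ of the rotations.
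We use three known results, the first two for $g\geq2$.
\begin{enumerate}
 \item A representation $\pi_1\Sigma_g\to G$ is discrete and faithful if and only if $|E|=2g-2$ (Goldman \cite{Goldman}).
 \item Faithful representations are dense in $\mathrm{Hom}(\pi_1\Sigma_g,G)$ (DeBlois and Kent \cite{DK}).
 \item There is a $\mu>0$ such that a discrete subgroup of $G$ is virtually cyclic if it is generated by elements moving one point of the hyperbolic plane by less than $\mu$ (the Margulis lemma).
\end{enumerate}

\begin{proposition}\label{prop:arbitrary}
Let $E\neq0$.
Then $g^{\mathrm{any}}_E(\eps)\leq\lceil(|E|+3)/2\rceil$ for every $\eps>0$.
Equality holds when $\eps$ is smaller than a universal constant.
\end{proposition}

\begin{proof}
Let $g=\lceil(|E|+3)/2\rceil$, so that $|E|\leq2g-3$.
The representations with Euler number $E$ form an open set, which is nonempty by proposition \ref{prop:existence}.
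By (2) it contains a faithful $\rho$, and by (1) the image $\Gamma$ of $\rho$ is not discrete.
The Lie algebra of the closure of $\Gamma$ is therefore nonzero, and it is normalized by the nonsolvable group $\Gamma$.
A proper nonzero subalgebra of $\mathfrak{sl}_2(\R)$ has solvable normalizer in $G$.
Hence $\Gamma$ is dense.

Let $N$ be the open set $\{\delta<\eps\}\subset G$, and let $\Lambda$ be the subgroup generated by $\Gamma\cap N$.
The closure of $\Lambda$ contains $N$, so $\Lambda$ is dense in the connected group $G$.
Given $\gamma\in\Gamma$, choose $\lambda\in\Lambda$ with $\lambda^{-1}\gamma\in N$.
Then $\lambda^{-1}\gamma\in\Lambda$, and so $\gamma\in\Lambda$.
Thus $\Gamma\cap N$ generates $\Gamma\cong\pi_1\Sigma_g$, and a finite subset of it already does.
This proves the inequality.

In any smaller genus $g$, the Milnor--Wood inequality forces $|E|=2g-2$.
The representation is then discrete and faithful by (1).
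By lemma \ref{lem:basic}(a), an element with $\delta\leq\eps$ moves the centre of the disc by a hyperbolic distance $\ell$ with $\tanh(\ell/2)\leq\sin(\eps/2)$.
For small $\eps$ this distance is less than $\mu$.
By (3), such elements cannot generate the image.
\end{proof}

\end{document}
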